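\documentclass[aps,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Non-circular instability of self-similar critical collapse in 2+1 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scalar field collapse in 2+1 dimensions is described near threshold by a family of self-similar solutions labelled by an integer $n$. In circular symmetry only the $n=2$ solution has a single growing mode, while simulations select $n=4$. We analyse the linear perturbations without assuming circular symmetry. We prove that the $n=2$ solution has a growing quadrupole mode, with exponent $k\simeq0.154\pm0.62\,i$, and that the $n=3,4,5$ solutions have growing dipole modes. Hence no member of the family has a single growing mode. We also prove that, for every $n\ge2$, the fastest mode is circular.
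\end{abstract}

\maketitle

The critical behaviour observed by Pretorius and Choptuik \cite{prechop} in (2+1)-dimensional scalar field collapse with $\Lambda<0$ is well fitted by the $n=4$ member of Garfinkle's family of continuously self-similar (CSS) solutions \cite{garf}. Garfinkle and Gundlach \cite{garfgund} found that the $n$th solution has $n-1$ growing modes, the fastest with exponent $k=1-1/2n$. Cavagli\`a, Cl\'ement and Fabbri \cite{ccf} showed that this count survives at first order in $\Lambda$, so that $n=2$ remains the only solution with the single growing mode required of a critical solution. Ja{\l}mu\.zna, Gundlach and Chmaj \cite{jgc} derived the scaling exponents from an amended $n=4$ solution, conjecturing that only its fastest mode is relevant. Recently Cicortas and Rodnianski \cite{cicrod} constructed, for each $n\ge4$, a solution with $\Lambda<0$ which is approximately a Garfinkle solution near the center and lies on the threshold of trapped surface formation. All these works assume circular symmetry. In 3+1 dimensions, numerical mode calculations show that the Choptuik solution has no growing non-spherical mode \cite{mgg}, while some fluid solutions do \cite{fluid}. To our knowledge the question has not been addressed for the Garfinkle solutions. \\

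\noindent
These solutions are
\be\label{garf}
ds^2=A_n(u^n+v^n)^{4c^2}du\,dv-\frac{(u^{2n}-v^{2n})^2}{4}\,d\theta^2\,,\qquad
\phi=-2c\ln(u^n+v^n)\,,
\ee
with $c^2=1-1/2n$ and $A_n=4^{1/n-1}n^2$. They satisfy $R_{ab}=\nabla_a\phi\nabla_b\phi$ and $\Box\phi=0$. The center is $v=u$, and the past light cone of the singularity is $v=0$. The cosmological constant enters through powers of $\Lambda u^{4n}$, and the perturbation exponents are determined at zeroth order \cite{ccf,jgc}. We work at this order.

As in Refs.~\cite{garfgund,ccf}, a \emph{mode} is a linear perturbation which is not pure gauge, scales relative to the background as $u^{-2kn}$ at fixed $v/u$, and is analytic at the center and across the light cone. It grows if $\re k>0$. Denoting its angular number by $m$, we shall prove the following.
\begin{enumerate}
\item[i)] \emph{For every $n$, all modes with $m\ge1$ have $\re k\le1/2$.}
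\item[ii)] \emph{The $n=2$ solution has an $m=2$ mode with $|k-(0.15375+0.6225\,i)|\le0.005$.}
\item[iii)] \emph{The $n=3$, $4$ and $5$ solutions have growing $m=1$ modes.}
\end{enumerate}
All decimal numbers below are rounded values of, or bounds on, explicit elementary expressions. No numerical integration is involved. \\

\noindent
We first lift the problem to a vacuum spacetime. Let $q=2n-1$, $g=-ds^2$ and $z\in\mathbb R^q$. Since $c^2=q/(q+1)$, the field equations for an arbitrary pair $(g,\phi)$ state that the Kaluza--Klein metric $G=e^{2c\phi}g+e^{-2c\phi/q}dz^2$ is Ricci-flat. Put
\be
\tau^2=A_nuv\,,\qquad e^{-2\rho}=v/u\,,\qquad T=\tanh n\rho\,,\qquad x=(\cosh n\rho)^{-2/n}\,,
\ee
so that $T^2=1-x^n$, and $x$ is an analytic function of $v/u$ with a simple zero on the light cone. After a rescaling of $z$, the solution (\ref{garf}) becomes
\be
G=-d\tau^2+\tau^2\gamma\,,\qquad
\gamma=d\rho^2+r^2d\theta^2+\frac{dz^2}{x}\,,\qquad r=\frac{T}{n\sqrt x}\,.
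\ee
The metric $\gamma$ is a spatially periodic, Euclidean AdS soliton \cite{homy}, with $\mathrm{Ric}=-2n\gamma$. Such cones over Einstein metrics are ambient metrics in the sense of Ref.~\cite{fg}. A similar reduction to a scalar field in 3+1 dimensions was used in Ref.~\cite{cic}.

The vector $X=\tau\partial_\tau=u\partial_u+v\partial_v$ is analytic and satisfies $\nabla_IX_J=G_{IJ}$. A mode lifts to a perturbation $h$ with ${\cal L}_Xh=(2-\Delta)h$, where $\Delta=2nk$. For a one-form $\xi$ of the same degree,
\be
({\cal L}_\xi G)(X,\cdot)=d(\xi\cdot X)-\Delta\,\xi\,,\qquad
({\cal L}_\xi G)(X,X)=2(1-\Delta)\,\xi\cdot X\,.
\ee
If $\Delta\ne0,1$, we can therefore solve algebraically for an analytic gauge transformation that sets $h(X,\cdot)=0$. Then $h=\tau^{2-\Delta}H$, where $H$ is a tensor on the soliton. A vector field preserving this gauge condition generates only terms proportional to $\tau$ and $\tau^2$, so a nonzero $H$ is never pure gauge. The values $\Delta=0,1$ play no role in statements i)--iii).

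The $\tau\tau$ and $\tau a$ components of the linearized equations say that $H$ is traceless and divergence-free. The remaining components give
\be\label{lich}
\nabla^2H_{ab}+2R_{acbd}H^{cd}=MH_{ab}\,,\qquad M=\nu^2-n^2\,,\qquad \nu\equiv\Delta-n\,.
\ee
Growing modes have $\re\nu>-n$. \\

\noindent
Let $m\ge1$. Up to a rotation, the components of $H$ in the orthonormal frame along $(\rho,\theta,z^i)$ are
\be
H_{11}=A\cos m\theta\,,\quad H_{22}=-(A+\Pi)\cos m\theta\,,\quad
H_{12}=-\frac mrE\sin m\theta\,,\quad H_{ij}=\frac{\Pi}{q}\,\delta_{ij}\cos m\theta\,.
\ee
Write $s=nx^n/T$ and $W=m^2/r^2$. With a prime for $d/d\rho$, we have $x'=-2Tx$, $T'=Ts$, $s'=-(2nT+s)s$ and $r'=(T+s)r$. The surfaces of constant $\rho$ are flat, with principal curvatures $T+s$ and $T$. The two divergence conditions, and the Codazzi ($12$) and Gauss ($11$) components of Eq.~(\ref{lich}), read
\bea
E'&=&-(2nT+s)E+A+\Pi\,,\label{e1}\\
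A'&=&-[(2n+1)T+2s]A-s\Pi+WE\,,\label{e2}\\
\Pi'&=&s\Pi+qTA+ME\,,\label{e3}\\
s\Pi'&=&(W-qTs)\Pi-(M+qT^2)A-qTWE\,.\label{e4}
\eea
These imply the whole of Eq.~(\ref{lich}). Indeed, the difference of its two sides is itself traceless and divergence-free. Once its $11$ and $12$ components vanish, the $\theta$ component of the divergence removes the $22$ component, and the trace removes the rest.

Transforming $h$ to the coordinates $(u,v)$ shows that it is analytic on the light cone if and only if
\be\label{cone}
x^{-\Delta/2}\,(E,\ \Pi,\ A/x)\quad\mbox{is analytic at }x=0\,.
\ee
At the center it suffices that $H$ be bounded, because Eq.~(\ref{lich}) is elliptic with analytic coefficients and the center has codimension two.

In the variables $(Z,Y,U)=(\Pi-qTE,\;E,\;A+sE)/(Tx^{q/2})$, Eqs.~(\ref{e1})--(\ref{e4}) become
\be\label{zyu}
Z'=DY\,,\qquad Y'=-[3s-2(n-1)T]Y+Z+U\,,\qquad U'=-2(T+s)U+VY\,,
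\ee
\be\label{con}
DU=D'Y+VZ\,,
\ee
where
\be
D=\nu^2-(n-1)^2+q(n-1)x^n\,,\qquad
V=\frac{n}{T^2}\left[nm^2x+(n-1)x^{2n}-qx^n\right]\,.
\ee
Equations~(\ref{zyu}) conserve $r^2(DU-D'Y-VZ)$, so the constraint (\ref{con}) propagates and the solution space is two-dimensional. The inequality between arithmetic and geometric means gives $V\ge0$.

At $\rho=0$ the Frobenius solutions of Eqs.~(\ref{zyu}) begin with $Y\sim\rho^{m-2}$, $Y\sim\rho^{-m-2}$ and $Z\sim1$. For $m\ge2$ the second makes $H$ unbounded and the third violates the constraint. The regular solution is the first,
\be
(Z,Y,U)\simeq\Big(\frac{\nu^2+n(n-1)}{m-1}\,\rho^{m-1},\ \rho^{m-2},\ (m+1)\rho^{m-3}\Big)\,.
\ee
For $m=1$ only the third gives a bounded $H$. It satisfies the constraint, and we normalize it by $(Z,Y,U)=(1,0,0)$ at $\rho=0$. \\

\noindent
Let us prove statement i). If $\re k>1/2$, then $\re\nu>0$. By Eq.~(\ref{cone}), $H$ and $\nabla H$ decay as $e^{-\Delta\rho}$, while the volume element grows as $e^{2n\rho}$. Contracting Eq.~(\ref{lich}) with $\bar H$ and integrating by parts shows that $M$ is real, so $\nu>0$. Now set $\tilde Z=Z+(n-1)T^2Y$. Then
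\be\label{pos}
\tilde Z'=(n-1)T^2(\tilde Z+U)+\left\{\nu^2+(n-1)(1-T)^2\left[n+nT-(n-1)T^2\right]\right\}Y\,.
\ee
For real $\nu$, every off-diagonal coefficient of the system for $(\tilde Z,Y,U)$ is non-negative. The regular solution starts with $\tilde Z,Y>0$ and $U\ge0$, and therefore keeps these signs. Hence $\tilde Z'\ge(n-1)T^2\tilde Z$, and $\tilde Z$ grows at least as $e^{(n-1)\rho}$. But Eq.~(\ref{cone}) requires $\tilde Z=O(e^{(n-1-\nu)\rho})$, a contradiction. \\

\noindent
We now take $n=m=2$. Define $\vartheta=x\,d/dx$, $K=M+6$ and
\be
f=TE\,,\qquad B=\frac{T^2A}{x}-\frac23x\Pi\,,\qquad \Xi=3xB+2Mf+\frac23(M+12)\Pi\,.
\ee
For $K\ne0$, the constraint and the definition of $\Xi$ determine $\Pi$ and $f$:
\be\label{pif}
16(\Pi-3f)=(M+3)B+x\Xi\,,\qquad 4Kf=\Xi-3xB-\tfrac23(M+12)(\Pi-3f)\,.
\ee
Equations~(\ref{e1})--(\ref{e3}) then reduce to
\bea
2T^2\vartheta B&=&(3-x^2)B+\tfrac83x\Pi+(\tfrac23Mx-16)f\,,\nonumber\\
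2T^2\vartheta\,\Xi&=&-3x^2\Xi-(4M+9)xB-2M\Pi-(48x+\tfrac23M^2)f\,.\label{fuchs}
\eea
The right-hand sides are quadratic in $x$, so this system is Fuchsian. In the variable $w=2x/(1+x)$, the ratio $\sigma=\Xi/B$ obeys
\be
K\frac{d\sigma}{dw}=\frac{2(\sigma-\sigma_+)(\sigma-\sigma_-)}{w}
+\frac{(M\sigma+N-72)\,[(48-M)\sigma-M(M-21)]}{576\,(w-1)}
+\frac{(M\sigma-72)^2}{288\,(w-2)}\,,
\ee
where $\sigma_\pm=(\nu^2\mp3\nu+2)^2/24$ and $N=M^2+27M+216$. By Eq.~(\ref{fuchs}), the direction $\sigma_+$ has exponent $\Delta/2$ at $w=0$, and the direction $(72-N)/M$ has exponent $1$ at $w=1$.

Put $N_\pm=M\sigma_\pm-72$ and $\zeta=288K/[M(M\sigma-72)]$, and let $\zeta_0$ and $\zeta_1$ be the images of these two directions. Then
\be\label{ric}
\frac{d\zeta}{dw}=\frac{-\nu(\zeta-\zeta_0)+\alpha(\zeta-\zeta_0)^2}{w}
+\frac{-2(\zeta-\zeta_1)+\beta(\zeta-\zeta_1)^2}{w-1}+\frac1{2-w}\,,
\ee
\be
\alpha=-\frac{N_+N_-}{144K^2}\,,\qquad
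\beta=\frac{MN(M-24)(M^2+3M+144)}{576\cdot288\,K^2}\,.
\ee
The difference $\eta=\zeta_1-\zeta_0$ is given by
\be\label{pq}
p(\nu)=Q\eta\,,\qquad Q=-\frac{MNN_+}{288K}\,,\qquad
p=N+N_+=\frac{\nu^6-6\nu^5+33\nu^4+12\nu^3+408\nu^2+48\nu+1232}{24}\,.
\ee
With $\zeta=\zeta_0+L/J$, Eq.~(\ref{ric}) is also the Riccati equation of the linear system
\be\label{JL}
\frac{dJ}{dw}=-\frac{\alpha L}{w}-\beta P\,,\qquad
\frac{dL}{dw}=-\frac{\nu L}{w}-(2+\beta\eta)P+\frac{J}{2-w}\,,\qquad P\equiv\frac{\eta J-L}{1-w}\,,
\ee
in which both directions have exponent zero. The systems (\ref{fuchs}) and (\ref{JL}) thus differ by a constant change of basis and a scalar factor, equal to $w^{\Delta/2}(1-w)$ times a function analytic on $[0,1]$. If a nonzero solution $(J,L)$ is analytic on $[0,1]$, then $B$, $\Pi$ and $f$ are $x^{\Delta/2}T^2$ times analytic functions. In that case Eq.~(\ref{cone}) holds and $H$ is bounded at the center, so we have a mode.

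Following the idea of Leaver's method \cite{leaver}, we look for a rapidly decreasing solution of the recurrence for the Taylor coefficients. Let $J_j$, $L_j$, $a_j$ and $b_j$ be the coefficients of $J$, $L$, $P$ and $J/(2-w)$, with $J_0=1$, $L_0=0$, $a_0=\eta$ and $b_0=1/2$. They satisfy
\bea
(j+\nu)L_j=b_{j-1}-(2+\beta\eta)a_{j-1}\,,&\quad& jJ_j=-\alpha L_j-\beta a_{j-1}\,,\nonumber\\
a_j=a_{j-1}+\eta J_j-L_j\,,&\quad& 2b_j=b_{j-1}+J_j\,.\label{rec}
\eea
For the ratio $t_j=a_j/2b_j$ this gives $t_0=\eta$ and
\be\label{back}
t_{j-1}=\frac{{\cal N}_j}{{\cal D}_j}\equiv
\frac{1+(j+\nu)t_j+\alpha(\eta-t_j)/j}{2(j+2+\nu)+2\beta t_j+\lambda(\eta-t_j)/j}\,,\qquad
\lambda=4\alpha+2\beta(\alpha\eta-\nu)\,.
\ee
Conversely, suppose that a bounded sequence with $t_0=\eta$ satisfies Eq.~(\ref{back}). Set $a_j=2t_jb_j$, and use the first, second and fourth of Eqs.~(\ref{rec}) to define $L_j$, $J_j$ and $b_j$. The third then holds, and $b_j=\frac12[1+O(1/j)]\,b_{j-1}$, so $J$ and $L$ are analytic for $|w|<2$. It remains to solve Eqs.~(\ref{pq}) and (\ref{back}) together, with $t_j$ bounded. \\

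\noindent
We do this in the disc $|\nu-\nu_0|\le0.02$, where $\nu_0=-1.385+2.49\,i$. At its center,
\be
\begin{array}{lll}
M=-8.2819-6.8973\,i\,,\quad& N=13.406-71.982\,i\,,& N_+=-17.448+76.887\,i\,,\\
N_-=-88.303-9.269\,i\,,& \alpha=0.7581-0.5231\,i\,,& \beta=-0.3683-0.3402\,i\,,\\
Q=-29.405+4.431\,i\,,& p=-4.042+4.905\,i\,,\quad& dp/d\nu=85.47-44.27\,i\,.
\end{array}
\ee
On the disc $|\nu^2-\nu_0^2|\le0.115$. By the triangle inequality, the factors $M$, $K$, $N$, $N_+$, $N_-$, $M-24$ and $M^2+3M+144$ differ from their central values by at most $1.1$, $1.6$, $2.8$, $3.9$, $0.9$, $0.4$ and $1.4$ percent respectively. None of them vanishes, and $Q$ varies by at most $10$ percent. We treat $\eta=t_0$ as an independent unknown, within $0.03$ of $\bar t_0=0.16-0.14\,i$. Then
\be\label{encl}
|\alpha-(0.758-0.523\,i)|\le0.08\,,\quad
|\beta+(0.368+0.340\,i)|\le0.05\,,\quad
|\lambda-(0.155-1.094\,i)|\le0.7\,.
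\ee
In particular $|{\cal D}_j|\ge2|j+2+\nu|-1.11|t_j|-1.81|\eta-t_j|/j$.

Suppose first that $j\ge5$ and $|t_j|\le0.15$. Then $|{\cal N}_j|\le1.08+0.15|j+\nu|$ and $|{\cal D}_j|\ge2|j+2+\nu|-0.31$. The quantity $2|j+2+\nu|-|j+\nu|$ increases with $j$ and exceeds $7.8$ at $j=5$. Hence $|{\cal N}_j/{\cal D}_j|\le0.15$.

For $j\le4$ we use discs $|t_j-\bar t_j|\le\epsilon_j$, starting from $\bar t_4=0$, $\epsilon_4=0.15$. We have the identity
\be
\frac{{\cal N}_j}{{\cal D}_j}-\bar t_{j-1}=\frac{{\cal R}_j+{\cal S}_j(t_j-\bar t_j)}{{\cal D}_j}\,,\qquad
{\cal S}_j=j+\nu-2\beta\bar t_{j-1}-\frac{\alpha-\lambda\bar t_{j-1}}{j}\,,
\ee
where ${\cal R}_j$ is ${\cal N}_j-\bar t_{j-1}{\cal D}_j$ evaluated at $t_j=\bar t_j$. For the centers $\bar t_j$ tabulated below, $|{\cal R}_j|\le0.011$ when $\nu$, $\eta$, $\alpha$, $\beta$ and $\lambda$ are at the centers of their discs. The quantity $\alpha-\lambda\bar t_{j-1}$ has modulus at most $1.2$ and varies by at most $0.23$. So ${\cal R}_j$ and ${\cal S}_j$ vary by at most
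\be
0.02|\bar t_j-2\bar t_{j-1}|+0.1|\bar t_j\bar t_{j-1}|+\frac{0.23|\bar t_0-\bar t_j|+0.036}{j}
\quad\mbox{and}\quad
0.02+0.1|\bar t_{j-1}|+\frac{0.08+0.7|\bar t_{j-1}|}{j}\,.
\ee
This gives the following bounds.
\be
\begin{array}{c|c|c|c|c|c}
\ j\ &\bar t_{j-1}&\ |{\cal R}_j|\le\ &\ |{\cal S}_j|\le\ &\ |{\cal D}_j|\ge\ &\ \epsilon_{j-1}\\ \hline
4&\ 0.083-0.050\,i\ &0.040&3.7&10&0.06\\
3&0.125-0.075\,i&0.040&3.2&8.4&0.03\\
2&0.150-0.100\,i&0.045&2.9&6.8&0.02\\
1&0.160-0.140\,i&0.070&3.3&5.5&0.03
\end{array}
\ee
In each row $(|{\cal R}_j|+|{\cal S}_j|\epsilon_j)/|{\cal D}_j|\le\epsilon_{j-1}$.

Finally, $|d^2p/d\nu^2|\le382$ on the disc, $|p(\nu_0)-Q(\nu_0)\bar t_0|\le0.1$ and $|Q\eta-Q(\nu_0)\bar t_0|\le1.62$. The point $\nu-[p(\nu)-Q\eta]/(dp/d\nu)_{\nu_0}$ therefore lies within $(0.08+0.1+1.62)/96<0.02$ of $\nu_0$.

Consider the map which replaces $\nu$ by this point and each $t_{j-1}$ by ${\cal N}_j/{\cal D}_j$. It is continuous in the product topology, and sends our compact convex product of discs into itself. By the Schauder--Tychonoff theorem it has a fixed point, which solves Eqs.~(\ref{pq}) and (\ref{back}). Since $k=(\nu+2)/4$, this proves statement ii). \\

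\noindent
We turn to statement iii), and set $m=1$, $n\ge3$ and $\kappa=n^2/4$. The solution obeying Eq.~(\ref{cone}) is
\be\label{jost}
(E/T,\Pi,A)=x^{\Delta/2}\sum_{j\ge0}(e_j,\Pi_j,A_j)\,x^j\,,\qquad
e_0=\Delta-q\,,\quad\Pi_0=(2n-\Delta)e_0\,,\quad A_0=0\,.
\ee
For $1\le j<n$, Eqs.~(\ref{e1})--(\ref{e3}) give $(\Delta+2j-2n-1)A_j=-4\kappa e_{j-1}$ and $4j(j+\nu)e_j=(q-\Delta-2j)A_j$. Using also the next order, we obtain
\be\label{coef}
e_j=\frac{(\Delta+2j-q)\,\kappa^j}{j!\,(1+\nu)\cdots(j+\nu)}\quad(j<n)\,,\qquad
A_1=-4\kappa\,,\qquad(\Delta-1)A_n=n\Pi_0-4\kappa e_{n-1}\,.
\ee
The series satisfies the constraint. This holds for generic $\Delta$ because $r^{-2}$ has a different exponent at $x=0$, and for other $\Delta$ by continuity.

The only singularities of the series in $\nu$ are simple poles at negative integers. For $\Delta\ne1,q$, the constraint expresses $A_j$ in terms of lower coefficients, so the only divisor at order $j$ is $j+\nu$. For $\Delta=q$ and $\Delta=1$, Eq.~(\ref{coef}) shows that the only pole that does not cancel is that of $A_n$ at $\Delta=1$.

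Label this solution by $c$ and the regular one by $r$. By Eqs.~(\ref{zyu}) and (\ref{con}),
\be
\omega(\nu)=\frac{T^3x^{n-1}}{D}\,(Y_cZ_r-Y_rZ_c)
\ee
is independent of $x$. Hence $F=\omega/\Gamma(1+\nu)$ is entire, and real for real $\nu$. Its non-integer zeros are modes, and the proof of statement i) shows that it has no zero with $\re\nu>0$.

At $\nu=-j$ the factor $1/\Gamma(1+\nu)$ retains only the polar part of the series (\ref{jost}), which is a multiple of the series at $\nu=j$. (This is a familiar mechanism for scalar fields \cite{gz}.) We compare leading coefficients: $e_j$ with $e_0$ for $j\le n-2$, and $A_n$ with $A_1$ for $j=n-1$. The result is
\be\label{refl}
\frac{F(-j)}{F(j)}=\kappa^j\quad(1\le j\le n-2)\,,\qquad
\frac{F(1-n)}{F(n-1)}=\kappa^{n-1}+(-1)^n\,\frac{q\,n!\,(n-1)!}{2\kappa}\,.
\ee
The last ratio equals $81/16-40/3$ for $n=3$ and $(25/4)^4-10368/5$ for $n=5$. Both are negative. In these cases $F$ changes sign between $\nu=1-n$ and $\nu=2-n$, which gives a real mode with $1<2nk<2$. \\

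\noindent
For $n=4$ the three ratios are $4$, $16$ and $190$, and there is no change of sign. We show that the departure of $190$ from $4^3$ nevertheless forces a zero with $\re\nu>-4$. This requires two rough bounds on $\omega$.

The first is at $\nu=0$. Equation~(\ref{pos}) gives $\tilde Z_r\ge e^{3\rho-3T/4}=x^{-3/2}(1+T)^{3/4}e^{-3T/4}$. As $x\to0$ we have $D\to-9$, $Y_c\simeq-3x^{-3/2}$, $\tilde Z_c=O(x^{-1/2})$ and $Y_r=O(x^{-3/2}\ln x)$. Therefore
\be\label{low}
|\omega(0)|\ge\tfrac13\,2^{3/4}e^{-3/4}>\tfrac14\,.
\ee

The second is on the circle $|\nu|=R\equiv25/2$. There $147.25\le|D|\le168.25$, and $0\le V\le16$. Equations~(\ref{zyu}) and Gronwall's inequality give
\be
|Z_r|+17|Y_r|+|U_r|\le e^{17\rho}\,.
\ee
Write $Z_c=(9-\nu^2)\,x^{(\nu-3)/2}\sum\chi_jx^j$, with $\chi_0=1$, and $\Theta=\vartheta+(\nu-3)/2$. Eliminating $Y$ and $U$, we find for $\chi=\sum\chi_jx^j$
\be
4\vartheta(\vartheta+\nu)\chi=x^4(2\Theta+1)(2\Theta+21)\chi+\frac{672\,x^4(1-x^4)}{D}\,\Theta\chi+V\chi\,.
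\ee
Assume that $|\chi_l|\le2^l$ for $l<j$. Majorizing the coefficient functions at $x=1/2$ gives
\be
\frac{|\chi_j|}{2^j}\le\frac{|(2j+\nu)^2-100|/16+0.31\,(j+3.75)+10.5}{4j\,|j+\nu|}\,,
\ee
where the first two terms occur only for $j\ge4$. We have $|j+\nu|\ge|j-R|$ and
\be
\frac{|(2j+\nu)^2-100|}{|j+\nu|}\le3j+R+\frac{|j^2-100|}{|j-R|}\,.
\ee
The three terms therefore contribute at most $0.24$, $0.21$ and $0.44$. So $|\chi_j|\le2^j$ for all $j$.

We evaluate $\omega$ at $x=0.45$, where $\rho<0.57$ and $|x^{(\nu-3)/2}|<e^{6.19}$. Summing the geometric series, and using $Y_c=-2T\vartheta Z_c/D$, gives $|Y_c|\le338\,e^{6.19}$ and $|Z_c|\le17\cdot338\,e^{6.19}$. Thus
\be\label{up}
|\omega(\nu)|\le\frac{0.45^3\cdot338}{147.25}\,e^{6.19+9.69}<e^{14.4}\qquad(|\nu|=R)\,.
\ee

Now let $\Omega=\omega\prod_{j=1}^{12}(1+\nu/j)=\Gamma(13+\nu)F/12!$, which is analytic for $|\nu|<13$. With weights $(c_1,c_2,c_3)=(5,-4,1)$, Eq.~(\ref{refl}) gives
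\be\label{I}
I\equiv\sum_{j=1}^3c_j\ln\left|\frac{\Omega(-j)}{\Omega(j)}\right|
=\ln\frac{95}{32}+\ln\frac{24024^4}{156^5\cdot3603600}>1.08\,.
\ee
Suppose that all zeros $\nu=-y$ of $\Omega$ in $|\nu|<R$ have $\re y\ge4$. By the Poisson--Jensen formula,
\be\label{pj}
I=I_0-\sum_y\left[\Phi(y)-\Phi(R^2/\bar y)\right]\,,\qquad
\Phi(y)=\sum_jc_j\ln\left|\frac{y+j}{y-j}\right|=2\sum_{l=5,7,\dots}\frac{\mu_l}{l}\,\re y^{-l}\,,
\ee
where $\mu_l=3^l-4\cdot2^l+5>0$. Here $I_0$ is the average over the circle of $\ln|\Omega|$ times a kernel which has zero mean and modulus at most $4\sum\mu_lR^{-l}<0.0018$. By Eq.~(\ref{up}), $\ln|\Omega|\le29.6$ on the circle, and by Eq.~(\ref{low}) its mean is at least $-\ln4$. So $|I_0|\le0.056$.

On the line $y=4+it$, the derivative $d\Phi/d(t^2)$ has the sign of $(t^2-3)(41-t^2)$. The minimum is $\Phi(4+i\sqrt3)>-0.0346$, and by the minimum principle this bound holds for all $\re y\ge4$. For $|y|\le5$ the bracket in Eq.~(\ref{pj}) is therefore at least $-0.035\ge-0.0382\ln(R/|y|)$.

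For $5\le|y|\le R$ its modulus is at most $4\sum(\mu_l/l)R^{-l}\sinh[l\ln(R/|y|)]$. This is a convex function of $\ln(R/|y|)$, which vanishes at $|y|=R$ and is less than $\Phi(5)<0.025$ at $|y|=5$. The bracket is again at least $-0.0382\ln(R/|y|)$.

Jensen's formula gives
\be
\sum_y\ln\frac R{|y|}\le14.4+\sum_{j=1}^{12}\ln\frac Rj+\ln4<26.2\,.
\ee
Hence $I\le0.056+0.0382\cdot26.2<1.06$, contradicting Eq.~(\ref{I}). So $F$ has a zero with $\re\nu>-4$. It is not an integer, by Eqs.~(\ref{refl}) and (\ref{low}) and the absence of zeros with $\re\nu>0$. It is therefore a growing mode, and statement iii) is proved. \\

\noindent
In conclusion, the single growing mode of the $n=2$ solution \cite{garfgund,ccf} is a feature of circular symmetry. The mode of statement ii), its complex conjugate and their rotations by $\pi/4$ add four real unstable directions. The solutions with $n\ge3$ already have several growing circular modes. The $n=1$ solution has none, and non-circular modes come in pairs. So no Garfinkle solution has exactly one growing mode once the symmetry is dropped.

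The $n=4$ solution is unstable to dipole perturbations, so removing its two slower circular modes would not make it critical in general. On the other hand, by statement i) the circular mode $k=1-1/2n$ is the fastest for every $n\ge2$. The new modes should therefore matter only after this mode has been tuned away.

Our results are linear and concern the zeroth order in $\Lambda u^{4n}$. We have not constructed the $\Lambda$ corrections to the new modes, listed all growing modes, or treated their existence for $n\ge6$. It remains to be seen whether they are excited in non-circular simulations, and what they imply for the threshold solutions of Ref.~\cite{cicrod}.

\end{document}
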